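\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{8pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Counting critical subgraphs of sparse critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gallai asked in 1984 whether every $k$-critical graph with $n$ vertices has at least $n$ subgraphs that are $(k-1)$-critical. For $k\ge 5$ the question is open, and the best lower bound known has order $n^{1/(k-2)}$. We do not answer it in general, but we show that Gallai's bound holds up to a factor $n^{o(1)}$, for every $k$, in two cases: when the maximum degree is $n^{o(1)}$, and when the girth tends to infinity. We also obtain an exponent independent of $k$ for graphs that do not contain a fixed complete bipartite subgraph.
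\end{abstract}

\section{Introduction}

Our graphs are finite, and have no loops or parallel edges. A graph is {\em $k$-critical} if its chromatic number is $k$ and all its proper subgraphs are $(k-1)$-colourable. When $G$ is $k$-critical, we write $f(G)$ for the number of $(k-1)$-critical subgraphs of $G$; different subgraphs are counted separately even if they are isomorphic. We write $|G|$ for the number of vertices of $G$, and logarithms are to base two.

Must a large critical graph have many critical subgraphs? In 1984 Gallai proposed a precise form of this question (see~\cite{jt,my}):

\begin{thm}\label{gallai}
{\bf Question: } Is $f(G)\ge |G|$ for every $k$-critical graph $G$?
\end{thm}

Equality holds for complete graphs and for odd cycles, and in particular the answer is positive when $k=3$. For a $k$-critical graph $G$ with $k\ge 4$ and $n$ vertices, the following is known:
\begin{itemize}
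\item $f(G)\ge \log n$ (Stiebitz~\cite{stiebitz});
\item $f(G)=\Omega(n^{1/(k-1)})$ (Abbott and Zhou~\cite{az}); and
\item if $k=4$ then the answer to \ref{gallai} is positive (Hare~\cite{hare}), and indeed $f(G)=\Omega(n^2)$ (Ma and Yang~\cite{my}).
\end{itemize}
When $k=4$ the subgraphs being counted are the odd cycles, and much more is known about those than about critical graphs in general. For $k\ge 5$, the strongest earlier result that we are aware of is due to Ma and Yang~\cite[Theorem 1.2]{my}:

\begin{thm}\label{mayang}
If $k\ge 4$ and $G$ is $k$-critical, then $\binom{f(G)}{k-2}\ge |E(G)|$.
\end{thm}

This gives $f(G)=\Omega(n^{1/(k-2)})$, with an exponent that tends to zero as $k$ grows. (A different conjecture of Gallai, giving an upper bound on the number of cliques of size $k-1$, has been proved; see~\cite{gm,wang}.)

We have not been able to settle \ref{gallai}. What we show is that the exponent it predicts is attained for two kinds of sparse graph, whatever the value of $k$. The first kind have small degrees.

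\begin{thm}\label{degree}
Let $k\ge 4$, and let $G$ be a $k$-critical graph with $n$ vertices and maximum degree $\Delta$. Then
$$f(G)\ge n\cdot 2^{-6\sqrt{\log n\,\log \Delta}}.$$
\end{thm}

Thus $f(G)\ge n^{1-o(1)}$ whenever $\Delta=n^{o(1)}$. The second kind have large girth, and here the degrees are unrestricted.

\begin{thm}\label{girth}
Let $k\ge 4$ and $\ell\ge 1$ be integers, and let $G$ be a $k$-critical graph with $n$ vertices and girth more than $60\ell^2$. Then
$$f(G)\ge \tfrac12\, n^{1-2/(\ell+1)}.$$
\end{thm}

Under a much weaker hypothesis we still obtain an exponent that does not depend on $k$.

\begin{thm}\label{biclique}
Let $k\ge 4$ and $s,t\ge 1$ be integers, and let $G$ be a $k$-critical graph with $n$ vertices and with no subgraph isomorphic to $K_{s,t}$. Then $f(G)\ge (n/t)^{1/(2s)}$.
\end{thm}

Two gaps therefore remain between these results and \ref{gallai}. The bounds in \ref{degree} and \ref{girth} fall short of $n$, and for unrestricted critical graphs we do not improve on \ref{mayang}.

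The proof of \ref{mayang} identifies each edge by a short list of critical subgraphs that contain it, and the length of the list appears in the exponent. We work instead with the fact that no stable set meets all the $(k-1)$-critical subgraphs, and study a minimal family of them with this property. Section 2 contains the basic lemma and the proof of \ref{biclique}. Both \ref{degree} and \ref{girth} follow from a single result, \ref{main}; the first is deduced at the end of section 4, and the second in section 5.

\section{Meeting the critical subgraphs}

A set of vertices {\em meets} a subgraph $H$ if it contains a vertex of $H$. The following lemma is the only place where we use colourings. Its proof finds critical subgraphs by deleting a colour class, as is done in~\cite{az,my}.

\begin{thm}\label{family}
Let $k\ge 4$, let $G$ be $k$-critical, and let $S\subseteq V(G)$ with $|S|\le k-2$. Then there is a set $\mathcal F$ of $(k-1)$-critical subgraphs of $G$, such that
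\begin{itemize}
\item no stable set of $G\setminus S$ meets every member of $\mathcal F$;
\item for each $H\in \mathcal F$, some stable set of $G\setminus S$ meets every member of $\mathcal F\setminus\{H\}$; and
\item every vertex of $G\setminus S$ belongs to a member of $\mathcal F$.
\end{itemize}
\end{thm}
\Proof
If $I$ is a stable set, then $G\setminus I$ has chromatic number at least $k-1$, and so it has a $(k-1)$-critical subgraph. Hence the set of all $(k-1)$-critical subgraphs of $G$ satisfies the first bullet. Let $\mathcal F$ be a minimal subset that satisfies the first bullet. Then it satisfies the second.

Let $v\in V(G)\setminus S$. Since $G$ is $k$-critical, there is a $(k-1)$-colouring of $G\setminus v$; and since $|S|\le k-2$, one of its colour classes, $I$ say, is disjoint from $S$. All $k-1$ colours appear on every $(k-1)$-critical subgraph of $G\setminus v$, so $I$ meets every member of $\mathcal F$ that does not contain $v$. By the first bullet, some member of $\mathcal F$ contains $v$. This establishes \ref{family}.~\bbox

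A first consequence is that a critical graph with few critical subgraphs has a small dominating set, and still has one when a few vertices are deleted.

\begin{thm}\label{dominate}
Let $k\ge 4$, let $G$ be $k$-critical, and let $S\subseteq V(G)$ with $|S|\le k-2$. Then there exists $D\subseteq V(G)\setminus S$ with $|D|\le f(G)^2$, such that every vertex of $G\setminus S$ has a neighbour in $D$.
\end{thm}
\Proof
Take $\mathcal F$ as in \ref{family}. For each $H\in\mathcal F$, let $T_H$ be a minimal stable set of $G\setminus S$ that meets every other member of $\mathcal F$; then $|T_H|<|\mathcal F|\le f(G)$. Each $v\in V(H)\setminus S$ has a neighbour in $T_H$, since otherwise $T_H\cup\{v\}$ would be a stable set of $G\setminus S$ meeting every member of $\mathcal F$. By the third bullet of \ref{family}, we may take $D$ to be the union of the sets $T_H$. This establishes \ref{dominate}.~\bbox

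\noindent{\bf Proof of \ref{biclique}.}\ \
Let $f=f(G)$. If $s\ge k$, then \ref{mayang} gives $f^{2s}\ge f^{k-2}\ge |E(G)|\ge n$, so we may assume that $s\le k-1$. We choose distinct vertices $u_1,\ldots,u_s$ in turn, such that for $0\le i\le s$ the set $X_i$ of vertices adjacent to all of $u_1,\ldots,u_i$ satisfies $|X_i|\ge n/f^{2i}$. Here $X_0=V(G)$.

Suppose that $i<s$ and $u_1,\ldots,u_i$ have been chosen. Apply \ref{dominate} with $S=\{u_1,\ldots,u_i\}$. Since $X_i\cap S=\emptyset$, every vertex of $X_i$ has a neighbour in the resulting set $D$. So some member of $D$ has at least $|X_i|/f^2$ neighbours in $X_i$, and we take it to be $u_{i+1}$.

Since $G$ has no $K_{s,t}$ subgraph, we have $n/f^{2s}\le |X_s|<t$. This establishes \ref{biclique}.~\bbox

We can also combine \ref{dominate} with \ref{mayang}, to improve the exponent for regular graphs of any degree.

\begin{thm}\label{regular}
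If $k\ge 4$ and $G$ is a regular $k$-critical graph with $n$ vertices, then $f(G)\ge n^{2/k}$.
\end{thm}
\Proof
Let every vertex have degree $d$. From \ref{dominate} with $S=\emptyset$, we have $f(G)^2\ge n/d$. From \ref{mayang}, we have $f(G)^{k-2}\ge (k-2)!\,nd/2\ge nd$. Multiplying these inequalities establishes \ref{regular}.~\bbox

\section{Alternating trees}

The square in \ref{dominate} arises because each member of $\mathcal F$ is given its own dominating set. To do better, we need to control where the dominating vertices lie. We will arrange that each of them represents another member of $\mathcal F$, and that all these members are themselves close to the chosen vertices. For $T\subseteq V(G)$, let $N^2[T]$ be the set of vertices at distance at most two from some vertex of $T$.

The next lemma is a rooted form of Haxell's theorem on independent transversals~\cite{haxell1,haxell2}, and the proof is her alternating tree argument. We give it in full, since we need this particular conclusion and our sets may overlap.

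\begin{thm}\label{tree}
Let $G$ be a graph, and let $V_0,V_1,\ldots,V_m\subseteq V(G)$. Suppose that some stable set intersects each of $V_1,\ldots,V_m$, and no stable set intersects each of $V_0,V_1,\ldots,V_m$. Then there exist $J\subseteq\{1,\ldots,m\}$, and a vertex $t_j\in V_j$ for each $j\in J$, such that
$$V_0\cup\bigcup_{j\in J}V_j\subseteq N^2[\{t_j:j\in J\}].$$
\end{thm}
\Proof
A {\em selection} is a sequence $t=(t_1,\ldots,t_m)$ of vertices, not necessarily distinct, such that $t_j\in V_j$ for each $j$ and $\{t_1,\ldots,t_m\}$ is stable. By hypothesis there is a selection. For $J\subseteq\{1,\ldots,m\}$, write $t(J)=\{t_j:j\in J\}$ and $U(J)=V_0\cup\bigcup_{j\in J}V_j$.

Let $t$ be a selection, and let $y_1,\ldots,y_p$ be vertices, where $p\ge 0$. For $1\le i\le p$, let $B_i$ be the set of all $j$ such that $t_j$ is adjacent to $y_i$. Let $J_0=\emptyset$ and $J_i=B_1\cup\cdots\cup B_i$. We call $y_1,\ldots,y_p$ a {\em chain for $t$} if
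\begin{itemize}
\item $y_i\in U(J_{i-1})\setminus N^2[t(J_{i-1})]$ for $1\le i\le p$; and
\item $B_i\ne\emptyset$ for $1\le i<p$.
\end{itemize}
The {\em signature} of the chain is $(|B_1|,\ldots,|B_p|,\infty)$. The first bullet implies that $B_1,\ldots,B_p$ are pairwise disjoint, and so $p\le m+1$ by the second. Thus there are only finitely many signatures. The empty sequence is a chain, so we may choose a selection $t$ and a chain $y_1,\ldots,y_p$ for it with lexicographically least signature.

\claim{1}{If $p\ge 1$ then $B_p\ne\emptyset$.}
Suppose that $B_p=\emptyset$. Then $\{t_1,\ldots,t_m,y_p\}$ is stable, and therefore $y_p\notin V_0$. Hence there exist $i<p$ and $j\in B_i$ with $y_p\in V_j$. Replacing the $j$th term of $t$ by $y_p$ gives a selection $t'$.

Each of $y_1,\ldots,y_i$ has a neighbour in $t(J_{p-1})$, and $y_p\notin N^2[t(J_{p-1})]$, so $y_p$ is adjacent to none of $y_1,\ldots,y_i$. Also $j\notin J_{i-1}$. Consequently, when $t$ is replaced by $t'$, the sets $B_1,\ldots,B_{i-1}$ and the terms indexed by $J_{i-1}$ are unchanged, while $B_i$ becomes $B_i\setminus\{j\}$. So $y_1,\ldots,y_i$ is a chain for $t'$ with a smaller signature, a contradiction. This establishes (1).

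\medskip
If some vertex $y$ belongs to $U(J_p)\setminus N^2[t(J_p)]$, then by (1), $y_1,\ldots,y_p,y$ is a chain for $t$. Its signature is smaller, because its $(p+1)$st term is finite. So there is no such vertex, and we may take $J=J_p$. This establishes \ref{tree}.~\bbox

\section{Absorbing the family}

Let $w\ge 2$ be a real number. We say that a graph $G$ is {\em $w$-local} if there are sets $R(x)\subseteq V(G)$ for $x\in V(G)$ such that, writing $R(T)=\bigcup_{x\in T}R(x)$,
\begin{itemize}
\item $|R(x)|\le w$ for every vertex $x$; and
\item if $T\subseteq V(G)$, and $H$ is a subgraph of $G$ with minimum degree at least two and with $V(H)\subseteq N^2[T]$, then $V(H)\subseteq R(T)$.
\end{itemize}
For instance, a graph with maximum degree $\Delta\ge 1$ is $(\Delta^2+1)$-local, since we can take $R(x)=N^2[\{x\}]$. Here is the result behind both \ref{degree} and \ref{girth}.

\begin{thm}\label{main}
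Let $k\ge 4$ and $w\ge 2$, and let $G$ be a $w$-local $k$-critical graph. Then for every integer $\ell\ge 1$,
$$|G|\le 2w^{\ell}f(G)^{1+1/\ell}.$$
\end{thm}
\Proof
Let the sets $R(x)$ be as in the definition, let $f=f(G)$, and let $h=wf^{1/\ell}$. Take $\mathcal F$ as in \ref{family}, with $S=\emptyset$. For $Z\subseteq V(G)$, let $c(Z)$ be the number of $H\in\mathcal F$ with $V(H)\subseteq Z$; thus $0\le c(Z)\le f$. Let $Z_0=\emptyset$, and for $i=1,\ldots,\ell$ in turn, choose $Z_i$ with $R(Z_{i-1})\subseteq Z_i\subseteq V(G)$ such that $h\,c(Z_i)-|Z_i|$ is as large as possible. We will show that $Z_\ell$ is small, and yet includes every member of $\mathcal F$.

\claim{1}{$|Z_\ell|\le 2w^{\ell}f^{1+1/\ell}$.}
For $1\le i\le \ell$, the set $R(Z_{i-1})$ was a candidate for $Z_i$, and so $hf-|Z_i|\ge -|R(Z_{i-1})|$. Hence $|Z_i|\le w|Z_{i-1}|+hf$. Since $w\ge 2$, it follows that
$$|Z_\ell|\le hf(1+w+\cdots+w^{\ell-1})\le 2hfw^{\ell-1}=2w^{\ell}f^{1+1/\ell}.$$
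This establishes (1).

\claim{2}{$V(H)\subseteq Z_\ell$ for every $H\in\mathcal F$.}
Number the members of $\mathcal F$ as $H_0,H_1,\ldots,H_m$, where $H_0=H$. By the first two bullets of \ref{family}, we can apply \ref{tree} to their vertex sets. We obtain $J\subseteq\{1,\ldots,m\}$ and vertices $t_j\in V(H_j)$ for $j\in J$, such that $U\subseteq N^2[T]$, where
$$U=\bigcup_{j\in J\cup\{0\}}V(H_j)\qquad\text{and}\qquad T=\{t_j:j\in J\}.$$
Each $H_j$ is $(k-1)$-critical, and so has minimum degree at least $k-2\ge 2$. Therefore $U\subseteq R(T)$.

For $0\le i\le \ell$, let $a_i$ be the number of $j\in J\cup\{0\}$ with $V(H_j)\not\subseteq Z_i$, and let $b_i$ be the number of $j\in J$ with $t_j\notin Z_i$. Then $b_0\le m<f$, and $b_i\le a_i$ because $t_j\in V(H_j)$.

Now let $1\le i\le \ell$. The set $Z_i\cup U$ was a candidate for $Z_i$, and $c(Z_i\cup U)\ge c(Z_i)+a_i$. So
$$ha_i\le |U\setminus Z_i|.$$
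On the other hand, each vertex of $U\setminus Z_i$ belongs to $R(t_j)$ for some $j\in J$, and then $t_j\notin Z_{i-1}$, since $R(Z_{i-1})\subseteq Z_i$. So
$$|U\setminus Z_i|\le wb_{i-1}.$$
Consequently $b_i\le a_i\le (w/h)b_{i-1}$ for $1\le i\le \ell$, and hence
$$a_\ell\le (w/h)^{\ell}b_0=b_0/f<1.$$
Thus $a_\ell=0$, and in particular $V(H_0)\subseteq Z_\ell$. This establishes (2).

\medskip
By (2) and the third bullet of \ref{family}, $Z_\ell=V(G)$. Together with (1), this establishes \ref{main}.~\bbox

\noindent{\bf Proof of \ref{degree}.}\ \
We may assume that $f(G)\le n$. Since $\Delta\ge k-1\ge 3$, we have $\Delta^2+1\le\Delta^3$, and so $G$ is $\Delta^3$-local. Let $x=\log n$ and $y=\log\Delta$; then $x\ge y\ge 1$. Let $\ell=\lfloor\sqrt{x/y}\rfloor$, so that $\ell\ge 1$ and $\ell\ge\frac12\sqrt{x/y}$. By \ref{main}, $n\le 2\Delta^{3\ell}n^{1/\ell}f(G)$, and therefore
$$\log\frac{n}{f(G)}\le 1+3\ell y+\frac{x}{\ell}\le 1+3\sqrt{xy}+2\sqrt{xy}\le 6\sqrt{xy}.$$
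This establishes \ref{degree}.~\bbox

\section{Large girth}

In a graph of large girth the sets $N^2[\{x\}]$ may be very large. However, we will see that the sets $R(x)$ need only contain the short paths between vertices of $T$, and the next lemma shows how to achieve that with small sets. The ordering in its proof is of the kind used to bound the weak colouring numbers of Kierstead and Yang~\cite{ky}.

A walk is {\em non-backtracking} if it never uses the same edge in two consecutive steps. In a graph of girth more than $r$, every non-backtracking walk of length at most $r$ is a path. If the girth is more than $2r$, then distinct such walks with the same first vertex have distinct last vertices, since otherwise their union would contain a cycle of length at most $2r$.

\begin{thm}\label{paths}
Let $a\ge 2$ and $j\ge 1$ be integers, and let $G$ be a graph with girth more than $10j$ and with $|G|\le a^j$. Then there are sets $R(x)\subseteq V(G)$ for $x\in V(G)$, with $x\in R(x)$ and $|R(x)|\le 2a^5$, such that $V(P)\subseteq R(x)\cup R(y)$ for every path $P$ of length at most five with ends $x,y$.
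\end{thm}
\Proof
If $x\in X\subseteq V(G)$, an {\em $X$-exit} of $x$ is the second vertex of a path of length at most five from $x$ to some vertex of $X\setminus\{x\}$.

\claim{1}{Every nonempty set $X\subseteq V(G)$ contains a vertex with at most $a$ $X$-exits.}
Suppose that every vertex of $X$ has at least $a+1$ $X$-exits. For each $x\in X$ and each $X$-exit of $x$, fix one path as in the definition. Starting from a fixed vertex of $X$, follow $j$ of these paths in succession, each time choosing an exit different from the vertex from which we have just arrived. This gives at least $(a+1)a^{j-1}>|G|$ non-backtracking walks of length at most $5j$. They are distinct, because two of them diverge where their choices first differ. By the girth hypothesis they have distinct last vertices, which is impossible. This establishes (1).

\medskip
Let $n=|G|$. By applying (1) repeatedly, starting with $X=V(G)$, we can number the vertices $v_n,v_{n-1},\ldots,v_1$ such that each $v_i$ has at most $a$ $\{v_1,\ldots,v_i\}$-exits. Form a digraph on $V(G)$ with an arc from each $v_i$ to each of these exits. Let $R(x)$ be the set of vertices that can be reached from $x$ by a directed path of length at most five. Then $x\in R(x)$, and $|R(x)|\le 1+a+\cdots+a^5\le 2a^5$.

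Let $P$ be a path of $G$ of length at most five with ends $x,y$, and let $z$ be its vertex of least index. If $v_i\in V(P)\setminus\{z\}$, then the vertex following $v_i$ on the subpath from $v_i$ to $z$ is a $\{v_1,\ldots,v_i\}$-exit of $v_i$. So the subpaths from $x$ to $z$ and from $y$ to $z$ are both directed paths of the digraph, and $V(P)\subseteq R(x)\cup R(y)$. This establishes \ref{paths}.~\bbox

\begin{thm}\label{local}
Under the hypotheses of \ref{paths}, $G$ is $2a^5$-local.
\end{thm}
\Proof
Take the sets $R(x)$ from \ref{paths}. Let $T\subseteq V(G)$, let $H$ be a subgraph with minimum degree at least two and with $V(H)\subseteq N^2[T]$, and let $u\in V(H)$. We must show that $u\in R(T)$. Since $T\subseteq R(T)$, we may assume that $u\notin T$; and it is enough to find a path of length at most five that contains $u$ and has both ends in $T$.

For each $v\in N^2[T]\setminus T$, choose a neighbour $p(v)$ that is closer to $T$ than $v$ is. For $v\in N^2[T]$, let $P_v$ be the path $v,p(v),\ldots$ that stops on reaching $T$; it has length at most two. Choose $v\in V(H)$ with $u\in V(P_v)$, and subject to that with $P_v$ as long as possible. (This is possible, since $u\in V(P_u)$.) Then $v\notin T$.

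Since $v$ has degree at least two in $H$, it has a neighbour $v'\in V(H)$ different from $p(v)$. If $v'\notin T$ then $p(v')\ne v$, since otherwise $P_{v'}$ would contain $u$ and be longer than $P_v$. Hence the reverse of $P_v$, followed by the edge $vv'$ and then by $P_{v'}$, is a non-backtracking walk of length at most five. It is a path, because $G$ has girth more than five. It contains $u$, and both its ends are in $T$. This establishes \ref{local}.~\bbox

\noindent{\bf Proof of \ref{girth}.}\ \
Let $j=6\ell^2$, so that $G$ has girth more than $10j$. Since $G$ has minimum degree at least $k-1\ge 3$, there are at least $2^{5j}$ non-backtracking walks of length $5j$ from any given vertex, and they have distinct last vertices. So $b=n^{1/j}$ satisfies $b\ge 32$. Let $a=\lceil b\rceil$. Then $n\le a^j$, and
$$2a^5\le 2(33/32)^5b^5\le b^6=n^{1/\ell^2}.$$
By \ref{local}, $G$ is $n^{1/\ell^2}$-local, and so \ref{main} gives $n\le 2n^{1/\ell}f(G)^{1+1/\ell}$. Therefore
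$$f(G)\ge\left(\tfrac12\,n^{1-1/\ell}\right)^{\ell/(\ell+1)}\ge\tfrac12\,n^{1-2/(\ell+1)}.$$
This establishes \ref{girth}.~\bbox

\end{document}
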